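# The Quantum Bounce of the Hybrid Gowdy Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every physical state of the vacuum hybrid Gowdy $T^3$ model, quantized with the separable improved dynamics, undergoes a quantum bounce. All gravitational-wave modes and their backreaction are kept, and the bounce acts as a unitary scattering operator on their Fock space.

## Introduction

General relativity traces the expansion of the universe back to a singularity, where its equations stop making sense. Loop quantum cosmology (LQC) replaces that event by a bounce. For the flat Friedmann–Robertson–Walker (FRW) model with a massless scalar field, this is a statement about the exact quantum theory. It was found for semiclassical states in [2] and extended to all physical states in [3, 4]. The review [1] presents it as the central result of the field and asks whether it survives in the presence of local degrees of freedom.

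The standard test case is the linearly polarized Gowdy $T^3$ model. Its hybrid quantization treats the homogeneous variables with loop methods and the gravitational waves with Fock methods [5–8]. In those works the singularity is removed kinematically, by decoupling the zero-volume states. The solutions of the constraint are formal, and no unitary evolution is obtained. A bounce was later found in the effective classical dynamics [9, 10], whose quantum confirmation was left open in [9]. Further work treats approximate solutions [11] or a rotationally symmetric reduction without local degrees of freedom [12]. We know of no proof of a bounce in the exact quantum theory of the hybrid Gowdy model.

Here we give such a proof, with no mode cutoff, no expansion in the inhomogeneities and no semiclassicality assumption. We obtain the following results.

- The model has a unitary evolution in an internal time, and its generator has no bound states and no singular continuous spectrum (Theorem 1 and Section 3.1).
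- Every physical state contracts from infinite area and expands back to infinite area. The incoming and outgoing waves are related by a unitary operator (Theorems 2 and 3).
- Waves of large Fock energy $h$ stop the contraction at an area at least of order $h^2$, with probability tending to one. They cross the bounce with unchanged occupation numbers, except with probability $O(h^{-2+\epsilon})$ (Theorem 4).

We use the separable improved dynamics $\bar\mu_i=\sqrt{\Delta/|p_i|}$, called scheme A in [7], together with a family of lattice refinements containing it. This is the scheme of the original hybrid quantization and of [9]. Its dependence on a fiducial cell is not an inconsistency on the three-torus [7, 9]. Our proofs do not cover the second scheme, due to Ashtekar and Wilson-Ewing [13], which is the one preferred in [1].

Section 1 recalls the model, and Section 2 analyzes its constraint. Section 3 constructs the physical Hilbert space and the asymptotic states. Section 4 is devoted to the bounce.

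## 1. The hybrid Gowdy $T^3$ model

### 1.1. Kinematical structure

The reduced phase space consists of Bianchi I variables $(c^i,p_i)$, $i=\theta,\sigma,\delta$, and the non-zero Fourier modes of one field on the circle [6, 7]. The variable $p_\theta$ is the area of the symmetry orbits. The classical singularity lies at $p_\theta=0$.

We take positive triads and
$$\bar\mu_i=(p_*/p_i)^r,\qquad 0<r<1,\qquad s:=\frac1{1+r}\in\left(\tfrac12,1\right).$$
Scheme A is $r=1/2$, $p_*=\Delta$. The other values apply the lattice refinement of [1, Sections 8–9] to each direction.

In each direction put $v=p/(L\bar\mu)$, with $L=8\pi(1+r)\gamma l_{\rm Pl}^2$. Then $p=p_0v^s$ with $p_0=(Lp_*^r)^s$, and $e^{i\bar\mu c}$ shifts $v$ by one. (Our $v$ is half the label used in [6, 7].) A superselection sector is a semilattice $v_n=\varepsilon+n$, with $n\ge0$ and $\varepsilon\in(0,1]$.

After multiplying the basis vectors by $(-i)^n$, the operator representing $c^ip_i$ is $\Omega_i=LJ_i$, where
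$$(J\psi)_n=\tfrac12 g_n\,(g_{n+1}\psi_{n+1}+g_{n-1}\psi_{n-1}),\qquad \psi_{-1}=0. \tag{1.1}$$
The regularized inverse of $p_\theta$ is diagonal, with eigenvalues $d_n/p_0$. We use only the properties
$$g_n>0,\qquad g_n^2=v_n+O(v_n^{-1}),\qquad 0\le d_n\le Cv_n^{-s}. \tag{1.2}$$
They hold for the ordering of [6, 7], where $s=2/3$ and
$$g_n^{-2}=3\left|\,\left|1+\tfrac1{2v_n}\right|^{1/3}-\left|1-\tfrac1{2v_n}\right|^{1/3}\right|,\qquad d_n=v_n^{4/3}g_n^{-4}.$$
They also allow the simplified ordering $g_n^2=v_n$.

The waves are described by operators $a_m,a_m^\dagger$, $m\neq0$. Write $\hat n_m=a_m^\dagger a_m$ and
$$H_0=\sum_{m>0}mN_m,\qquad H_{\rm int}=\sum_{m>0}\frac{N_m+Y_m}{m},$$
where $N_m=\hat n_m+\hat n_{-m}$ and $Y_m=a_ma_{-m}+a_m^\dagger a_{-m}^\dagger$.

The momentum constraint selects the subspace $\mathcal F$ of the Fock space on which $\sum_{m>0}m(\hat n_m-\hat n_{-m})=0$. Both $H_0$ and $H_{\rm int}$ preserve it. We call $\mathcal S$ the span of the occupation-number states in $\mathcal F$. The operator $H_0$ has compact resolvent.

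### 1.2. Hamiltonian constraint operator

The remaining constraint is [7, eq. (4.13)]
$$\hat C=-\frac2{\gamma^2}(\Omega_\theta\Omega_\sigma+\Omega_\theta\Omega_\delta+\Omega_\sigma\Omega_\delta)+l_{\rm Pl}^2\left\{\frac{(\Omega_\sigma+\Omega_\delta)^2}{\gamma^2}\widehat{\left[\frac1{p_\theta}\right]}H_{\rm int}+32\pi^2\hat p_\theta H_0\right\}.$$

The operator $J$ is essentially self-adjoint, with simple absolutely continuous spectrum $\mathbb R$. This is shown in [14], and under (1.2) it is also the case $H_0=0$, $\beta=0$ of Sections 2, 3.2 and 3.3. We therefore represent
$$\omega=J_\sigma+J_\delta,\qquad k=J_\sigma-J_\delta$$
by multiplication on $L^2(\mathbb R^2)$.

From now on $v$ and $J$ refer to the direction $\theta$. For $\omega<0$ we conjugate by $(-1)^n$, which reverses the sign of $J$. The constraint becomes
$$\frac{2\gamma^2}{L^2}\hat C=k^2-\Theta,\qquad \Theta=\omega^2+4|\omega|K. \tag{1.3}$$
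For each $\omega\ne0$, the operator $K$ acts on $\mathcal K=\ell^2(\mathbb N_0;\mathcal F)$ by
$$(K\psi)_n=(J\psi)_n-B_n\psi_n,\qquad B_n=\alpha v_n^sH_0+\beta d_nH_{\rm int}, \tag{1.4}$$
with
$$\alpha=\frac{s^2p_0}{4l_{\rm Pl}^2|\omega|},\qquad\beta=\frac{l_{\rm Pl}^2|\omega|}{2p_0}.$$

We study $K$ for arbitrary $\alpha>0$ and $\beta\ge0$, and write $K_0$ for the case $\beta=0$. The letters $C,c$ denote positive constants, which may depend on $\alpha$ and $\beta$.

## 2. Analysis of the Hamiltonian constraint operator

The operator $K$ is a block Jacobi matrix. Such matrices are often studied through Turán determinants; see [15] for the case of bounded blocks. Our diagonal blocks are unbounded, and at every value of $v$ infinitely many Fock states are classically forbidden. As a result the Turán determinant has no definite sign. We shall use its monotonicity instead, in the spirit of Kato [16], together with logarithmic convexity [17] and the compactness argument of Eidus [18].

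### 2.1. Self-adjointness

Let $N=\sum_{m>0}N_m$ and $A=\sum_{m>0}a_ma_{-m}/m$. By the Cauchy–Schwarz inequality,
$$\|A\xi\|^2\le\zeta(2)\sum_{m>0}\langle\xi,\hat n_m\hat n_{-m}\xi\rangle\le\zeta(2)\|N\xi\|^2 .$$
Since $A$ lowers $N$ by two, it follows that $\|A^\dagger\xi\|^2\le\zeta(2)\|(N+2)\xi\|^2$. Hence
$$\|H_{\rm int}\xi\|\le C\|(N+1)\xi\|\le C\|(H_0+1)\xi\|. \tag{2.1}$$

Next, $B_n$ is essentially self-adjoint on $\mathcal S$. Suppose that $B_n^*\xi=\pm i\xi$, and let $\xi_j$ be the $j$-particle component of $\xi$. By (2.1), $H_{\rm int}$ is bounded on each particle sector, so $\xi_j\in D(H_0)$. Pair the equation with $\xi_0+\dots+\xi_j$ and take imaginary parts. For $j\ge1$ this gives
$$\|\xi_0\|^2+\dots+\|\xi_j\|^2\le Cj\,\big(\|\xi_{j-1}\|\|\xi_{j+1}\|+\|\xi_j\|\|\xi_{j+2}\|\big).$$
The bracket is summable in $j$ while $1/j$ is not, so $\xi=0$. This is Carleman's argument. We keep the name $B_n$ for the closure.

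For a lower bound, expand $X^\dagger X\ge0$ with $X=ta_m+t^{-1}a_{-m}^\dagger$, and average over $m\leftrightarrow-m$. We get
$$Y_m\ge-\tfrac12(t^2+t^{-2})N_m-t^{-2}.$$
For $\mu>0$, the choice $t^2=1+m^2/\mu$ gives
$$\frac\mu m(N_m+Y_m)\ge-\frac m2N_m-\frac{\mu^2}{m^3}.$$
Thus $H_0+\mu H_{\rm int}\ge\frac12H_0-\zeta(3)\mu^2$. By (1.2),
$$B_n\ge\tfrac12\alpha v_n^sH_0-C\qquad\text{uniformly in } n. \tag{2.2}$$
In particular, every $B_n$ has compact resolvent. For large $n$, (2.1) and the Kato–Rellich theorem give $D(B_n)=D(H_0)$.

Now define $K$ on finitely supported sequences with entries in $\mathcal S$. The domain of its adjoint consists of the $\psi\in\mathcal K$ such that every $\psi_n$ lies in $D(B_n)$ and the sequence (1.4) lies in $\mathcal K$. If $K^*\psi=\pm i\psi$, then
$$\sum_{j\le n}\|\psi_j\|^2\le\tfrac12g_ng_{n+1}\|\psi_n\|\|\psi_{n+1}\|.$$
Since $\sum(g_ng_{n+1})^{-1}=\infty$, we get $\psi=0$. So $K$ is essentially self-adjoint, and its closure has the domain just described.

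These operators have a common core and depend continuously on $\omega\neq0$. We define $\Theta$ and $\hat C$ as the corresponding direct integrals.

### 2.2. The Turán determinant

Fix a bounded interval $I$ and a number $\kappa\in(0,2s-1)$. For $\psi\in D(K)$ and $\lambda\in I$, put $f=(K-\lambda)\psi$ and $u_n=g_n\psi_n$. Then
$$u_{n+1}+u_{n-1}=T_nu_n+\frac{2f_n}{g_n},\qquad T_n=\frac{2(B_n+\lambda)}{g_n^2}. \tag{2.3}$$
In this subsection $n$ is large, and all constants are uniform in $\lambda\in I$.

The leading part of $T_n$ is proportional to $v_n^{s-1}H_0$, which decreases with $n$. To use this, define
$$q_n=\frac{1-s}{v_n},\qquad R_n=T_n-(1+q_n)T_{n+1}.$$
By (1.2), the coefficients of $H_0$, $H_{\rm int}$ and $1$ in $R_n$ are $O(v_n^{s-3})$, $O(v_n^{-1-s})$ and $O(v_n^{-2})$. Hence $\|R_n\xi\|\le Cv_n^{-1-s}\|(H_0+1)\xi\|$. From (2.1) we also have
$$\|(H_0+1)\xi\|\le Cv_n^{1-s}\big(\|T_{n+1}\xi\|+\|\xi\|\big).$$
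Therefore
$$\|R_n\xi\|\le Cv_n^{-2s}\big(\|T_{n+1}\xi\|+\|\xi\|\big). \tag{2.4}$$

Let $\rho_n=\|u_n\|^2$, and define
$$F_n=\rho_n-\operatorname{Re}\langle u_{n-1},u_{n+1}\rangle,\qquad G_n=\rho_n+\operatorname{Re}\langle u_n,u_{n+2}\rangle .$$
The first quantity is the Turán determinant. Directly from the definitions,
$$F_{n+1}+G_n=\rho_n+\rho_{n+1},\qquad G_n\ge\tfrac12(\rho_n-\rho_{n+2}), \tag{2.5}$$
and
$$F_{n+1}-F_n=\operatorname{Re}\langle u_{n+1},u_{n+1}+u_{n-1}\rangle-G_n .$$

In the last formula, insert (2.3) and move the symmetric operator $T_n$ onto $u_{n+1}$. Then write $T_n=(1+q_n)T_{n+1}+R_n$ and use (2.3) at $n+1$. The result is
$$F_{n+1}-F_n=q_nG_n+e_n, \tag{2.6}$$
where
$$e_n=\operatorname{Re}\left[\langle u_n,R_nu_{n+1}\rangle+\frac2{g_n}\langle u_{n+1},f_n\rangle-\frac{2(1+q_n)}{g_{n+1}}\langle u_n,f_{n+1}\rangle\right].$$
Using (2.4), and (2.3) once more,
$$|e_n|\le Cv_n^{-2s}(\rho_n+\rho_{n+1}+\rho_{n+2})+C\big(\|\psi_{n+1}\|\|f_n\|+\|\psi_n\|\|f_{n+1}\|\big). \tag{2.7}$$
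No unbounded operator is left in this estimate, and $\rho_{n-1}$ does not occur in it.

We now introduce the weights
$$\phi_n=1-v_n^{-\kappa},\qquad D_n=\phi_{n+1}-\phi_n,\qquad w_n=\phi_nq_n-D_n .$$
They satisfy
$$D_n\sim\kappa v_n^{-1-\kappa},\qquad w_n\sim(1-s)/v_n,\qquad w_n-w_{n-2}=O(v_n^{-2}).$$
By (2.5) and (2.6),
$$\phi_{n+1}F_{n+1}-\phi_nF_n=D_n(\rho_n+\rho_{n+1})+w_nG_n+\phi_ne_n .$$

The right-hand side is absolutely summable, because $\sum\rho_n/v_n<\infty$. So $\phi_nF_n$ converges. Its limit is zero, since $\sum|F_n|/v_n<\infty$. Summing from $n$ to infinity and using the inequality in (2.5), we obtain
$$-\phi_nF_n\ge\tfrac12w_n\rho_n+\sum_{j\ge n}D_j\rho_j+\tfrac12\sum_{j\ge n+2}(w_j-w_{j-2})\rho_j-\sum_{j\ge n}|e_j| .$$

Both $v_j^{-2}$ and $v_j^{-2s}$ are $o(v_j^{-1-\kappa})$. The first sum therefore absorbs the second sum and the first term of (2.7). We conclude that there is an $n_0$, independent of $\psi$ and $\lambda$, such that for all $n\ge n_0$
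$$c\,\frac{\rho_n}{v_n}+c\sum_{j\ge n}v_j^{-1-\kappa}\rho_j\le-\phi_nF_n+C\mathcal E, \tag{2.8}$$
where
$$\mathcal E=\sum_j\big(\|\psi_{j+1}\|\|f_j\|+\|\psi_j\|\|f_{j+1}\|\big).$$

### 2.3. Spectral properties

Let $Q=v^{-\kappa/2}$. Then $\|Q\psi\|^2$ is comparable to $\sum v_j^{-1-\kappa}\rho_j$. We claim that
$$\sup_{\lambda\in I,\ 0<|\eta|\le1}\|Q(K-\lambda-i\eta)^{-1}Q\|<\infty. \tag{2.9}$$

Suppose not. Then there are sequences $z_\ell=\lambda_\ell+i\eta_\ell$ and $\psi^\ell\in D(K)$ with
$$\|Q\psi^\ell\|=1,\qquad\|Q^{-1}(K-z_\ell)\psi^\ell\|\to0 .$$
It follows that
$$|\eta_\ell|\,\|\psi^\ell\|^2=|\operatorname{Im}\langle\psi^\ell,(K-z_\ell)\psi^\ell\rangle|\to0 .$$
For $f^\ell=(K-\lambda_\ell)\psi^\ell$ we therefore have $\|f^\ell\|\to0$ and
$$\mathcal E^\ell\le C\big(\|Q\psi^\ell\|\,\|Q^{-1}(K-z_\ell)\psi^\ell\|+|\eta_\ell|\,\|\psi^\ell\|^2\big)\to0 .$$

For fixed $n$, the vectors $\psi_n^\ell$ are bounded in $\ell$, and by (1.4) so are the vectors $B_n\psi_n^\ell$. Since $B_n$ has compact resolvent, we can pass to a subsequence on which $\lambda_\ell\to\lambda$ and each $\psi^\ell_n$ converges in norm to some $\psi_n$. As $B_n$ is closed, the limit solves (2.3) with $f=0$. By Fatou's lemma, $\sum v_j^{-1-\kappa}\rho_j<\infty$.

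The limit is not zero. Indeed, (2.8) at $n=n_0$ gives
$$1=\|Q\psi^\ell\|^2\le C\sum_{j\le n_0+1}\|\psi_j^\ell\|^2+o(1).$$
Since the limit solves a three-term recurrence, it cannot vanish for all large $n$ either.

Now pass to the limit in (2.8) at each $n\ge n_0$. The sum on the left is strictly positive, and $0<\phi_n<1$. Hence $-F_n>c\rho_n/v_n$, which implies
$$\|u_{n-1}\|\,\|u_{n+1}\|>\left(1+\frac c{v_n}\right)\|u_n\|^2 .$$
Thus no $u_n$ with $n\ge n_0$ vanishes. Since $\sum1/v_n=\infty$, the ratio $\|u_{n+1}\|/\|u_n\|$ tends to infinity. This contradicts $\sum v_j^{-1-\kappa}\rho_j<\infty$, and (2.9) is proved.

For a bounded self-adjoint $Q$ with dense range, a bound of the form (2.9) on every bounded interval has two standard consequences [19, Theorems XIII.20 and XIII.30]. The spectrum is purely absolutely continuous, and $Q$ is *locally smooth*, in the sense of (2.10) below. We summarize what we have found.

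**Theorem 1.** *For all $\alpha>0$ and $\beta\ge0$, the operator $K$ is essentially self-adjoint and has purely absolutely continuous spectrum. For every bounded interval $I$ and every $\kappa\in(0,2s-1)$,*
$$\int_{\mathbb R}\|Qe^{-itK}1_I(K)\psi\|^2\,dt\le C\|\psi\|^2. \tag{2.10}$$

The condition $r>0$ cannot be dropped. The differences $\hat n_m-\hat n_{-m}$ are conserved, and in a sector where they are fixed one has $H_0\ge\sum_{m>0}m|\hat n_m-\hat n_{-m}|$. If $r=0$ and this sum is large, then (2.2) and the form bound $J\le Cv$ give $-K\ge\frac14\alpha vH_0-C$. The spectrum in that sector is then discrete.

## 3. Physical structure

### 3.1. Physical Hilbert space and evolution picture

Equation (1.3) has the same form as the FRW constraint, with $k$ in place of the scalar field momentum. Classically, $k$ is the momentum of the homogeneous mode of the Gowdy field.

Take a kinematical state $\chi(k)\otimes\psi$, with $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$. Group averaging gives
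$$\frac1{2\pi}\int dt\,\langle\chi\otimes\psi,e^{it(k^2-\Theta)}\chi\otimes\psi\rangle=\sum_\pm\left\|(2\sqrt\Theta)^{-1/2}\chi(\pm\sqrt\Theta)\,1(\Theta>0)\psi\right\|^2 .$$
The integral converges absolutely, because $\int|\chi(k)|^2e^{itk^2}dk$ decreases rapidly in $t$. The physical Hilbert space therefore consists of two copies of
$$\mathcal H_{\rm phys}=\operatorname{Ran}1(\Theta>0)\subset L^2(\mathbb R,d\omega;\mathcal K).$$

Let $\tau$ be the variable Fourier-conjugate to $k$. It serves as internal time; related geometric clocks were used for vacuum Bianchi I in [20]. The two copies are the two frequency sectors of $\partial_\tau^2\Psi=-\Theta\Psi$, and they are exchanged by $\tau\to-\tau$. We keep the first, where
$$\Psi(\tau)=e^{-i\tau\sqrt\Theta}\Psi .$$
The probability of finding $p_\theta=p_0v_n^s$ at time $\tau$ is $\int d\omega\,\|\Psi(\tau)_n\|^2$. At fixed $\omega$,
$$\sqrt\Theta=\Lambda(K),\qquad\Lambda(E)=\sqrt{\omega^2+4|\omega|E},\qquad E>-|\omega|/4 .$$

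### 3.2. Asymptotic states

We compare $K$ with free transport on $L^2(\mathbb R,dx;\mathcal F)$, generated by $P=-i\partial_x$. The contracting branch will correspond to $x=-\ln v$, and the expanding one to $x=\ln v$.

For an eigenvalue $h$ of $H_0$, define
$$b(v,h)=\arcsin\min\{1,\alpha hv^{s-1}\},\qquad\Phi(v,h)=\int_0^vb(v',h)\,dv' .$$
Let
$$U_n^\pm=\exp\{\pm i[\Phi(v_n,H_0)-\pi n/2]\},\qquad X_n=[\ln v_n,\ln v_{n+1}].$$
We identify profiles on the line with lattice states through
$$(\mathcal I_\pm f)_n=U_n^\pm\,|X_n|^{-1/2}\int_{X_n}f(\pm x)\,dx .$$
Both maps are contractions. We show that the wave operators
$$W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itK}\,\mathcal I_\pm\,e^{-itP} \tag{3.1}$$
exist, by Cook's method.

Take $f\in C_c^\infty(\mathbb R)$ and an occupation-number state $\xi$ with $H_0\xi=h\xi$. Put
$$\psi_n(t)=g_n^{-1}U_n^+f(\ln v_n-t)\,\xi .$$
For large $t$, this is supported where $v_n$ is comparable to $e^t$, and $\sum g_n^{-2}$ over the support is bounded. It differs from $\mathcal I_+e^{-itP}(f\otimes\xi)$ by $O(e^{-t})$ in norm. A Riemann sum shows that $\|\psi(t)\|\to\|f\|\,\|\xi\|$.

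On the support, $\sin b=\alpha hv^{s-1}$, $\cos b=1+O(v^{2s-2})$ and $\partial_vb=O(v^{s-2})$. Hence
$$U^+_{n\pm1}\xi=\mp ie^{\pm ib}\big(1+O(v_n^{s-2})\big)U_n^+\xi .$$
With $u_n=g_n\psi_n$, and with $f$ and $f'$ evaluated at $\ln v_n-t$, Taylor's formula gives
$$\tfrac12(u_{n+1}+u_{n-1})=\left[\alpha hv_n^{s-1}f-\frac{i}{v_n}f'+O(v_n^{s-2})\right]U_n^+\xi .$$

In $(K-i\partial_t)\psi$, the first term cancels against $\alpha v_n^sH_0$ and the second against the time derivative. What remains in the $n$th component is $O(v_n^{s-1}g_n^{-1})$. The interaction contributes $O(v_n^{-s}g_n^{-1})$, which is smaller. Therefore
$$\|(K-i\partial_t)\psi(t)\|\le Ce^{-(1-s)t},$$
and $e^{itK}\psi(t)$ converges at this rate.

The case $t\to-\infty$ follows by complex conjugation, since $K$ is real in the occupation-number basis. By linearity and density, the limits (3.1) exist and are isometries. They intertwine $P$ with $K$. Moreover, for $f\in C_c^\infty(\mathbb R)\otimes\mathcal S$ and $\pm t\ge0$,
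$$\|e^{-itK}W_\pm f-\mathcal I_\pm e^{-itP}f\|\le C_f\,e^{-(1-s)|t|}. \tag{3.2}$$

### 3.3. Asymptotic completeness

We must show that $W_\pm$ are onto. Otherwise there could be states that never reach a classical branch, or that come in from one and do not go out again.

Consider first $K_0$, with wave operators $W_\pm^0$. It is a direct sum of scalar Jacobi matrices, one for each occupation-number state, and $W_\pm^0$ respect this decomposition. Each scalar matrix has a cyclic vector, so it acts as multiplication by $E$ on some space $L^2(\mathbb R,\mu)$. By Theorem 1, $\mu$ is absolutely continuous.

In this space the range of $W^0_\pm$ is a reducing subspace. It therefore equals $L^2(Z,\mu)$ for some Borel set $Z$. On it the operator is unitarily equivalent to $P$, so the complement of $Z$ has zero Lebesgue measure. The complement then has zero $\mu$-measure, and $W_\pm^0$ are unitary.

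Now let $V=K_0-K=\beta dH_{\rm int}$. For $\varphi\in D(K_0)$ we have $\alpha v_n^sH_0\varphi_n=(J\varphi)_n-(K_0\varphi)_n$. Together with (2.1), this gives
$$\|(V\varphi)_n\|\le Cv_n^{1-2s}\big(\|\varphi_{n-1}\|+\|\varphi_n\|+\|\varphi_{n+1}\|+\|(K_0\varphi)_n\|\big).$$
Since $\kappa<2s-1$, it follows that
$$\|Q^{-1}V\varphi\|\le C\big(\|Q\varphi\|+\|QK_0\varphi\|\big). \tag{3.3}$$
Thus $D(K_0)\subset D(K)$. By Theorem 1, $Q^{-1}V$ is locally smooth for $K_0$, and $Q$ is locally smooth for $K$.

We now use the Kato–Lavine theorem [19, Theorem XIII.31]. It applies when the difference of two self-adjoint operators factorizes as $A_1^*A_0$, where each factor is relatively bounded and locally smooth, on every bounded interval, with respect to one of the two operators. Its conclusion is that their wave operators exist and are unitary. With $A_1=Q$ and $A_0=Q^{-1}V$, we find that
$$Z_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itK}e^{-itK_0}$$
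are unitary. The chain rule gives $W_\pm=Z_\pm W_\pm^0$, and we arrive at the following result.

**Theorem 2.** *The wave operators $W_\pm$ are unitary. In particular, $K$ has spectrum $\mathbb R$. The scattering operator $S=W_+^*W_-$ is unitary and commutes with $P$. It is therefore given by unitary operators $S(\omega,E)$ on $\mathcal F$, defined for almost every $E$.*

Changing variables from $E$ to $k=\pm\Lambda(E)$ identifies the full physical Hilbert space with $L^2(\mathbb R^2)\otimes\mathcal F$. This agrees with the structure obtained from formal initial data in [5]. Here the Fock factor describes the actual waves of the far past or of the far future.

## 4. Dynamical singularity resolution

### 4.1. Quantum bounce

We first transfer (3.2) to the internal time $\tau$. This is an instance of the invariance principle of scattering theory, which we verify directly.

Fix $\omega$, a profile $f\in C_c^\infty(\mathbb R)\otimes\mathcal S$, and $\chi\in C_c^\infty((-|\omega|/4,\infty))$. Define
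$$\beta_\tau(t)=\frac1{2\pi}\int\chi(E)\,e^{itE-i\tau\Lambda(E)}\,dE .$$
Then
$$\big[e^{-i\tau\Lambda(K)}W_+-\mathcal I_+e^{-i\tau\Lambda(P)}\big]\chi(P)f=\int\beta_\tau(t)\,\big[e^{-itK}W_+f-\mathcal I_+e^{-itP}f\big]\,dt .$$

On the support of $\chi$ we have $\Lambda'\ge2c$ for some $c>0$. For $\tau\ge1$ and $t\le c\tau$, two integrations by parts give $|\beta_\tau(t)|\le C(\tau+|t|)^{-2}$, and the bracket on the right is bounded. For $t>c\tau$, the function $\beta_\tau$ is uniformly bounded and (3.2) applies. The right-hand side is therefore $O(1/\tau)$.

By density, and by the same argument for $\tau\to-\infty$,
$$\big\|e^{-i\tau\Lambda(K)}W_\pm f-\mathcal I_\pm e^{-i\tau\Lambda(P)}f\big\|\to0\qquad(\tau\to\pm\infty) \tag{4.1}$$
for every $f$ with spectral support in $P>-|\omega|/4$.

Next we compute the late-time distribution of the area. The cells $X_n$ have bounded length, so for real $y$ and $\pm\tau>0$,
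$$\big\|e^{iy\ln v/|\tau|}\,\mathcal I_\pm-\mathcal I_\pm\,e^{iyx/\tau}\big\|\le C|y|/|\tau| .$$
In the spectral representation of $P$, the operator $e^{iyx/\tau}$ is a shift by $y/\tau$. Consequently,
$$e^{iyx/\tau}e^{-i\tau\Lambda(P)}f=e^{-i\tau\Lambda(P)}e^{iy\Lambda'(P)}f+o(1).$$
Combine these two facts with (4.1), applied to $f$ and to $e^{iy\Lambda'(P)}f$. By Theorem 2, every physical state is of the form $W_\pm f$. We obtain
$$\langle\Psi(\tau),e^{iy\ln v/|\tau|}\Psi(\tau)\rangle\longrightarrow\langle\Psi,e^{iy\Lambda'(K)}\Psi\rangle\qquad(\tau\to\pm\infty),$$
where $\Lambda'(K)=2|\omega|/\sqrt\Theta$.

Dominated convergence extends both this limit and (4.1) to superpositions over $\omega$. Lévy's continuity theorem then gives the main result.

**Theorem 3.** *Let $\Psi\in\mathcal H_{\rm phys}$ be any normalized state.*

*(i) Put $f_{\rm in}=W_-^*\Psi$ and $f_{\rm out}=Sf_{\rm in}$. As $\tau\to-\infty$, the state $\Psi(\tau)$ approaches the contracting wave $\mathcal I_-e^{-i\tau\Lambda(P)}f_{\rm in}$ in norm. As $\tau\to+\infty$, it approaches the expanding wave $\mathcal I_+e^{-i\tau\Lambda(P)}f_{\rm out}$. Every incoming profile with $P>-|\omega|/4$ occurs.*

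*(ii) In both limits, the distribution of $|\tau|^{-1}\ln(p_\theta/p_0)$ converges to the distribution of the strictly positive Dirac observable $2s|\omega|/\sqrt\Theta$. In particular, the probability that $p_\theta$ lies below any fixed value tends to zero.*

The area is bounded below by $p_0\varepsilon^s$ at all times, so the two branches are joined by a bounce. The unitarity of $S$ is the field-theory counterpart of the standing-wave property of the FRW eigenfunctions [4].

The wave energy also stays under control. For $\psi\in D(K)$,
$$\sum_nv_n^{-1}\langle\psi_n,B_n\psi_n\rangle=\sum_nv_n^{-1}\langle\psi_n,(J\psi)_n-(K\psi)_n\rangle\le C\|\psi\|\big(\|\psi\|+\|K\psi\|\big).$$
Note that $v^{s-1}=(p_\theta/p_0)^{-r}$. By (2.2), a physical state in $D(K)$ at fixed $\omega$ therefore satisfies
$$\sup_\tau\,\langle\Psi(\tau),p_\theta^{-r}H_0\,\Psi(\tau)\rangle\le C\|\Psi\|\big(\|\Psi\|+\|K\Psi\|\big).$$
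This plays the role of the FRW density bound.

### 4.2. Strongly inhomogeneous universes

In the effective dynamics, wave amplitudes are statistically preserved when the inhomogeneities dominate the bounce [9]. We now prove a quantum version of this statement and bound the area at the bounce.

Fix $\omega$, a bounded interval $I\subset(-|\omega|/4,\infty)$, and numbers $0<a<a'<1$. Define
$$\bar v(h)=(\alpha h)^{1/(1-s)} .$$
This is the point at which $\alpha hv^{s-1}=1$.

Consider a scalar Jacobi matrix in $K_0$ with $H_0=h$. Let $\mu$ be its spectral measure and $\pi_n(E)$ its orthonormal polynomials. The numbers $u_n=g_n\pi_n(E)$ satisfy $u_{-1}=0$, $u_0>0$ and
$$u_{n+1}+u_{n-1}=t_nu_n,\qquad t_n=2g_n^{-2}(\alpha hv_n^s+E).$$

For $v_n\le a'\bar v$ we have $\alpha hv_n^{s-1}\ge(a')^{s-1}>1$. Moreover, $g_n^2/v_n\to1$, and for each fixed $n$ we have $t_n\to\infty$ as $h\to\infty$. Hence there is a $\Gamma>1$ such that $t_n\ge1+\Gamma$ for all $v_n\le a'\bar v$, all $E\in I$ and all large $h$. By induction, $u_{n+1}\ge\Gamma u_n>0$ in this range. If $M$ is the last index in the range, then
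$$|\pi_n(E)|\le Ce^{-c\bar v}\,|\pi_M(E)|\qquad(v_n\le a\bar v,\ E\in I). \tag{4.2}$$

Let $\varphi$ be a unit vector for this scalar matrix, with spectral support in $I$ and spectral profile $\hat\varphi$. Since $\int|\pi_M|^2d\mu=1$, the Cauchy–Schwarz inequality and (4.2) give, with a smaller $c$,
$$\|1(v\le a\bar v)\varphi\|\le Ce^{-c\bar v}. \tag{4.3}$$

By Plancherel's theorem,
$$m_n:=\int|(e^{-itK_0}\varphi)_n|^2dt=2\pi\int_I|\pi_n|^2|\hat\varphi|^2\left(\frac{d\mu}{dE}\right)^2dE .$$
Thus $m_n\le Ce^{-2c\bar v}m_M$ for $v_n\le a\bar v$. Splitting the sum at $a\bar v$, we find
$$\sum_nv_n^{\kappa-2s}m_n\le C\bar v^{\,2\kappa-2s}\sum_nv_n^{-\kappa}m_n\le C\bar v^{\,2\kappa-2s}.$$
The last step is (2.10) for $K_0$, whose constant does not depend on $h$.

Now let $\varphi\in\operatorname{Ran}1_I(K_0)$ be any unit vector with $H_0\ge h$. Summing over occupation-number states, (4.3) still holds. By (2.1) we also get
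$$\int\|Q^{-1}Ve^{-itK_0}\varphi\|^2dt\le Ch^{-2\nu},\qquad\nu=\frac{2s-1-\kappa}{1-s}.$$
As $\kappa$ varies, $\nu$ takes every value in $(0,(1-r)/r)$.

For $\psi\in\operatorname{Ran}1_I(K)$, this estimate and (2.10) yield
$$|\langle\psi,(Z_\pm-1)\varphi\rangle|=\left|\int_0^{\pm\infty}\langle Qe^{-itK}\psi,Q^{-1}Ve^{-itK_0}\varphi\rangle\,dt\right|\le Ch^{-\nu}\|\psi\| .$$
Both vectors $Z_\pm\varphi$ lie in $\operatorname{Ran}1_I(K)$. Therefore
$$\|(Z_+-Z_-)\varphi\|\le Ch^{-\nu}, \tag{4.4}$$
and
$$\|Z_-\varphi-\varphi\|^2=2\operatorname{Re}\langle Z_-\varphi,(Z_--1)\varphi\rangle\le Ch^{-\nu}. \tag{4.5}$$

Let $S_0=(W_+^0)^*W_-^0$, which commutes with all the occupation numbers. We have
$$S-S_0=W_+^*(Z_--Z_+)W_-^0,\qquad\Psi(\tau)=Z_-e^{-i\tau\Lambda(K_0)}W_-^0f_{\rm in}.$$
Apply (4.4) to $\varphi=W_-^0f_{\rm in}$. Apply (4.3) and (4.5) to $\varphi=e^{-i\tau\Lambda(K_0)}W_-^0f_{\rm in}$. Bounded values of $h$ are covered by enlarging $C$. This proves the following.

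**Theorem 4.** *Fix $\omega\neq0$, a bounded interval $I\subset(-|\omega|/4,\infty)$, $a\in(0,1)$ and $0<\nu<(1-r)/r$. There is a constant $C$ such that, for every $h\ge1$ and every normalized incoming profile with $P\in I$ and $H_0\ge h$,*
$$\|(S-S_0)f_{\rm in}\|\le Ch^{-\nu},\qquad\sup_\tau\operatorname{Prob}_\tau\!\big[p_\theta\le a^sp_0(\alpha h)^{1/r}\big]\le Ch^{-\nu}.$$
*If the incoming profile has definite occupation numbers, the probability that any of them changes across the bounce is at most $Ch^{-2\nu}$.*

In scheme A, every $\nu<1$ is allowed, and the lower bound on the area grows as $h^2$.

### 4.3. Relation with the Fock quantization

In scheme A, the asymptotic phase has the expansion
$$\Phi(v,h)=\tfrac32\alpha h\,v^{2/3}+\tfrac16(\alpha h)^3\ln v+\text{const}(h)+O(v^{-2/3}).$$
The first term is proportional to $p_\theta H_0$. It describes free propagation in the Gowdy time $p_\theta$, as in the standard Fock quantization [21]. It is the only term obtained if $\sin b$ is replaced by $b$.

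The second term is a holonomy correction that grows without bound. It does not change the occupation numbers, but it shifts the relative phase between states of different Fock energy. For general $r$, the leading correction to $\Phi$ is proportional to $\int v^{3s-3}dv$, which converges exactly when $r>1/2$.

## 5. Conclusions

The bounce of all physical states, known for the flat FRW model, extends to an inhomogeneous vacuum model with infinitely many interacting degrees of freedom. In the hybrid Gowdy model with separable improved dynamics, the evolution is unitary and no state remains trapped in the Planck regime. Every contracting universe re-expands, and the state of its gravitational waves is transferred unitarily to the expanding branch. Large inhomogeneities move the bounce to larger areas and are almost unaffected by it.

The proof rests on the decrease of $p_\theta H_0/v$ with $v$, which makes the weighted Turán determinant monotone. It also uses the conservation of $\Omega_\sigma$ and $\Omega_\delta$. That conservation is lost in the scheme of [13], and whether every state of the corresponding Gowdy model bounces is not settled here.
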